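\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\newcommand{\q}{{\bf q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathcal G}

\title[Saari's conjecture for rotopulsators]{Saari's conjecture for rotopulsators of the curved $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diacu and Kordlou showed that the bodies of a rotopulsator cannot all stay on Clifford tori of $\mathbb S^3$ or on hyperbolic cylinders of $\mathbb H^3$. We replace these $N$ constraints by the single constraint of Saari's conjecture, a constant moment of inertia. For every $N$, and for all masses outside a proper algebraic set, we prove that no rotopulsator in $\mathbb H^3$ has constant moment of inertia. No condition on the masses is needed if the rotation has a hyperbolic component, or if no two bodies are aligned with the centre of rotation. The result on elliptic rotations also holds in $\mathbb S^2$. For all five types of rotopulsators and all masses, we show that at least two bodies cross a continuum of tori or cylinders, which is optimal. Finally, a twelve-body example shows that the theorem on Clifford tori fails when the phases in the nonrotating plane are allowed to vary.
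\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rotopulsators are the solutions of the curved $N$-body problem that play the part of the Euclidean homographic orbits: the system turns as a whole while its mutual distances vary. Diacu and Kordlou introduced them in \cite{DK} and proved two general theorems about them. These say that at least one body must cross a continuum of Clifford tori, in $\mathbb S^3$, or of hyperbolic cylinders, in $\mathbb H^3$. Our aim is to show that in $\mathbb H^3$, apart from a narrow exceptional case, the bodies cannot remain on such surfaces even on average. We first explain why this question is natural and what is known about it.

\section{Motivation}

The tori and the cylinders are the level sets of $r^2=w^2+x^2$. Confining each body to one of them imposes the $N$ conditions that $r_1,\dots,r_N$ are constant. For a rotopulsator these conditions freeze the mutual distances at once, without any use of the equations of motion.

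A much weaker requirement is that the moment of inertia,
$$
I=\sum_{i=1}^Nm_ir_i^2,
$$
be constant; see \cite{DSZ} for this notion in curved spaces. Some bodies may then move outwards while others move inwards, and only the dynamics can forbid it. The assertion that it does is Saari's conjecture for rotopulsators. Since the angular momentum in the $wx$-plane is $I$ times the angular velocity, it also says that a rotopulsator cannot spin uniformly.

\section{A brief history of the problem}

Saari conjectured in 1970 that Newtonian motions with constant moment of inertia are relative equilibria, \cite{Saari}. Moeckel proved this for three bodies, \cite{Moeckel}, and Mitra and Cao recently treated four equal masses in the plane, \cite{MC}. A general Newtonian proof was announced in \cite{Ann}; we make no use of it. Diacu, P\'erez-Chavela, and Santoprete stated the conjecture in $\mathbb S^2$ and $\mathbb H^2$ and proved it for bodies that stay on one rotating geodesic, \cite{DPS}. For recent work on collinear motions see \cite{BBJP}. Stoica observed that motions along the equator refute the unrestricted conjecture in $\mathbb S^2$, \cite{Stoica}.

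The classification of rotopulsators for arbitrary $N$, due to Diacu, \cite{Diacu}, and Tibboel, \cite{T1}, \cite{T2}, \cite{T3}, assumes that $r_1=\dots=r_N$, in which case Saari's conjecture is immediate. We allow $N$ independent functions $r_i$ and configurations that need not be collinear.

Some of our tools come from this literature. The sign of the force along the axis of $\mathbb H^3$ was used in \cite{ZZ} for relative equilibria and in \cite{T2} for equal radii. The idea of following a hypothetical solution to complex infinity, by Puiseux series or valuations, is that of \cite{Moeckel} and of the finiteness theorems for central configurations, \cite{HM}, \cite{AK}, \cite{Gen}. We use none of the theorems of these papers.

\section{Summary of results}

Sections \ref{s-eq} and \ref{s-def} fix the equations and the definitions. In Section \ref{s-two} we prove that every rotopulsator has at least two bodies that cross a continuum of tori or cylinders (Theorem \ref{t-two}).

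The main results are in Sections \ref{s-hyp} and \ref{s-ell}. Theorem \ref{t-hyp} proves Saari's conjecture for negative hyperbolic and negative elliptic-hyperbolic rotopulsators, for all $N$ and all masses. Theorem \ref{t-ell} proves it for elliptic rotopulsators in $\mathbb H^3$ and $\mathbb S^2$, unless the masses are algebraically dependent and, at the same time, two disjoint pairs of bodies are aligned with the centre. It follows that the conjecture holds for every rotopulsator in $\mathbb H^3$ when the masses avoid a proper algebraic set (Corollary \ref{c-main}).

Section \ref{s-ex} contains the counterexample in $\mathbb S^3$, and Section \ref{s-fin} lists the cases we have not settled.

\section{Equations of motion}\label{s-eq}

Let $\sigma=1$ in $\mathbb S^3\subset\mathbb R^4$ and $\sigma=-1$ in $\mathbb H^3\subset\mathbb R^{3,1}$. The symbols $\sn,\csn$ stand for $\sin,\cos$ in the first case and for $\sinh,\cosh$ in the second. The bodies have masses $m_i>0$, positions $\q_i=(w_i,x_i,y_i,z_i)$, and mutual distances $d_{ij}$. With $p_{ij}=\sigma\,\q_i\cdot\q_j=\csn d_{ij}$, they obey the system
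\begin{equation}\label{eom}
\ddot\q_i=\sum_{j\ne i}\frac{m_j(\q_j-p_{ij}\q_i)}{\sn^3d_{ij}}-\sigma(\dot\q_i\cdot\dot\q_i)\q_i,\qquad i=1,\dots,N.
\end{equation}
Its Lagrangian is $T+U$, where
$$
T=\frac12\sum_im_i\,\dot\q_i\cdot\dot\q_i,\qquad U=\sum_{i<j}U_{ij},\qquad U_{ij}=m_im_j\frac{\csn d_{ij}}{\sn d_{ij}},
$$
and the energy $h=T-U$ is conserved. Solutions are real analytic, so a distance or a moment of inertia that is constant on some time interval is constant throughout.

We use the coordinates
$$
\q=(r\cos\theta,\ r\sin\theta,\ \rho\sn\phi,\ \rho\csn\phi),\qquad r=\sn s,\quad \rho=\csn s,
$$
in which the metric is $ds^2+r^2d\theta^2+\rho^2d\phi^2$. The coordinate $s$ may have either sign. The level sets of $r^2$ are the Clifford tori of $\mathbb S^3$ and the hyperbolic cylinders of $\mathbb H^3$. We call them \emph{leaves}.

\section{Basic definitions}\label{s-def}

\begin{definition}\label{d-rot}
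A solution of \eqref{eom} is a rotopulsator if
$$
s_i=s_i(t),\qquad\theta_i=\alpha(t)+a_i,\qquad\phi_i=\beta(t)+b_i,\qquad i=1,\dots,N,
$$
where the phases $a_i,b_i$ are constants, the functions $s_i,\alpha,\beta$ are twice differentiable, $\alpha$ and $\beta$ are not both constant, and some $d_{ij}$ is not constant. In $\mathbb H^3$ it is negative elliptic if $\beta$ is constant, negative hyperbolic if $\alpha$ is constant, and negative elliptic-hyperbolic otherwise. In $\mathbb S^3$ it is positive elliptic if one of the two angles, say $\beta$, is constant, and positive elliptic-elliptic otherwise.
\end{definition}

\begin{remark}\label{r-def}
This is the form adopted in \cite{T3}. It is also the form used in the proofs of Theorems 1 and 2 of \cite{DK}, through Remark 7 there, and the foliation used in those proofs is the one by our leaves. The definitions in \cite{DK} of the three types with a single rotation are formally wider, since they leave the other two coordinates free. Section \ref{s-ex} shows that the difference matters.
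\end{remark}

For a rotopulsator,
\begin{equation}\label{pij}
p_{ij}=\rho_i\rho_j\csn(b_i-b_j)+\sigma r_ir_j\cos(a_i-a_j).
\end{equation}
Put $J=\sum_i m_i\rho_i^2=M-\sigma I$, where $M$ is the total mass. Neither $I$ nor $J$ vanishes identically, since otherwise all the distances would be constant.

\begin{proposition}\label{p-eq}
Every rotopulsator satisfies
\begin{gather}
m_i\ddot s_i=m_ir_i\rho_i(\dot\alpha^2-\sigma\dot\beta^2)+\frac{\partial U}{\partial s_i},\label{rad}\\
m_i\frac{d}{dt}(r_i^2\dot\alpha)=\frac{\partial U}{\partial a_i},\qquad m_i\frac{d}{dt}(\rho_i^2\dot\beta)=\frac{\partial U}{\partial b_i}.\label{tan}
\end{gather}
The angular momenta $c_1=I\dot\alpha$ and $c_2=J\dot\beta$ are constant.
\end{proposition}

\begin{proof}
These are Lagrange's equations. They are the inner products of \eqref{eom} with the three coordinate vectors, so they also hold where the coordinates degenerate. Summing \eqref{tan} over $i$ gives the last assertion.
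\end{proof}

\section{Qualitative behaviour of rotopulsators in $\mathbb S^3$ and $\mathbb H^3$}\label{s-two}

We begin with a result that holds for all five types. The number two in it cannot be increased, because rotopulsators exist for $N=2$, \cite{DK}.

\begin{theorem}\label{t-two}
Every rotopulsator in $\mathbb S^3$ or $\mathbb H^3$ has at least two bodies whose trajectories meet a continuum of leaves.
\end{theorem}

\begin{proof}
Suppose that $s_2,\dots,s_N$ are constant. Then $s=s_1$ is not constant, and neither is $p=p_{1j}$ for some $j$. If $r_j=0$, the phase $a_j$ is arbitrary, and we take $a_j=a_1$. Likewise, if $\rho_j=0$, we take $b_j=b_1$. Regard $p$ and
$$
\tilde p=\frac{\partial p_{1j}}{\partial s_j}=\sigma\big[\rho_j\cos(a_1-a_j)\sn s-r_j\csn(b_1-b_j)\csn s\big]
$$
as functions of $s$. If $r_j\rho_j=0$, our choice of phases gives $\tilde p\not\equiv0$. If $r_j\rho_j\ne0$, then $\tilde p\equiv0$ would imply $p\equiv0$ by \eqref{pij}. So $\tilde p\not\equiv0$ in all cases, and $\tilde p$ has only simple zeros.

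Equation \eqref{rad} for the body $m_j$ reads
\begin{equation}\label{one}
\frac{\sigma m_1\tilde p}{[\sigma(1-p^2)]^{3/2}}=\text{constant}-r_j\rho_j\Big(\frac{c_1^2}{I^2}-\sigma\frac{c_2^2}{J^2}\Big),
\end{equation}
and it holds on an interval of values of $s$. The right side is meromorphic in $s\in\mathbb C$. It has no real pole, because $I\ge m_jr_j^2$ and $J\ge m_j\rho_j^2$ for real $s$. Hence $(1-p^2)^3$ is the square of a meromorphic function, and $1-p^2$ has no simple zero.

By \eqref{pij}, $p=C\csn(s-s_0)$ with $C>0$ and $s_0$ real. If $C\ne1$, the complex zeros of $1-p^2$ are simple, so $C=1$. The denominator in \eqref{one} is then $\pm\sn^3(s-s_0)$, and the left side has a pole at the real point $s_0$, a contradiction.
\end{proof}

\section{Negative hyperbolic and negative elliptic-hyperbolic rotopulsators}\label{s-hyp}

In this section we need no assumption on the angles $\theta_i$.

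\begin{theorem}\label{t-hyp}
Consider a solution of \eqref{eom} in $\mathbb H^3$ with constant moment of inertia and with $\phi_i=\beta(t)+b_i$, where the $b_i$ are constants. Then $b_1=\dots=b_N$. If $\beta$ is not constant, every body stays on one leaf. In particular, for any $N$ and any masses, no negative hyperbolic or negative elliptic-hyperbolic rotopulsator has constant moment of inertia.
\end{theorem}

\begin{proof}
The functions $\rho\ge1$ and $\phi$ are analytic on $\mathbb H^3$, so the hypotheses persist on the maximal interval of existence, $(t_-,t_+)$. Put $b_{ij}=b_i-b_j$ and $k_{ij}=m_im_j/\sinh^3d_{ij}$. The $y$ and $z$ components of \eqref{eom} give
\begin{gather}
m_i\frac{d}{dt}(\rho_i^2\dot\beta)=-\sum_{j\ne i}k_{ij}\rho_i\rho_j\sinh b_{ij},\label{h1}\\
m_i\Big(\frac{\ddot\rho_i}{\rho_i}+\dot\beta^2\Big)=m_i\,\dot\q_i\cdot\dot\q_i+\sum_{j\ne i}k_{ij}\Big(\frac{\rho_j}{\rho_i}\cosh b_{ij}-p_{ij}\Big).\label{h2}
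\end{gather}
The sum of the equations \eqref{h1} shows that $\nu=\dot\beta$ is constant. Since $I$ is constant, the $\rho_i$ are bounded. Hence $p_{ij}=\rho_i\rho_j\cosh b_{ij}-w_iw_j-x_ix_j$ is bounded above, and it is at least $\cosh b_{ij}$.

Suppose that the $b_i$ are not all equal. By \eqref{h1},
$$
\frac{d}{dt}\Big(\nu\sum_im_ib_i\rho_i^2\Big)=-\sum_{i<j}k_{ij}\rho_i\rho_j\,b_{ij}\sinh b_{ij}.
$$
The right side stays below a negative constant, while the function being differentiated is bounded. So $\nu\ne0$ and $t_+<\infty$. We will show that the solution nevertheless extends beyond $t_+$.

As $t\to t_+$, the positions remain in a compact set. Only pairs with $b_{ij}\ne0$ occur in \eqref{h1}, and they stay apart. Therefore \eqref{h1} and its time derivative give, for some constant $C$,
$$
|\dot\rho_i|\le C,\qquad|\ddot\rho_i|\le C(1+\sqrt T).
$$
Now add the equations \eqref{h2}. We have $(\rho_i/\rho_j+\rho_j/\rho_i)\cosh b_{ij}\ge2$ and
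$$
2k_{ij}(p_{ij}-1)=\frac{2m_im_j}{(p_{ij}+1)\sinh d_{ij}}\le U_{ij},
$$
so
$$
\sum_im_i\frac{\ddot\rho_i}{\rho_i}+M\nu^2\ge2T-U=T+h.
$$
It follows that $T$ is bounded, and so is $U=T-h$. The solution thus stays in a compact collision-free subset of phase space, which contradicts $t_+<\infty$.

Hence all the $b_i$ are equal. If $\nu\ne0$, then \eqref{h1} makes every $\rho_i$ constant. For a solution of the form in Definition \ref{d-rot}, all the distances are then constant by \eqref{pij}.
\end{proof}

\section{Negative elliptic and positive elliptic rotopulsators}\label{s-ell}

An elliptic rotation provides no monotone quantity like the one above, so we use complex methods instead. We call two bodies \emph{aligned} if $a_i-a_j\in\pi\mathbb Z$. We call them \emph{symmetric} if the half-turn $(w,x)\mapsto(-w,-x)$ exchanges them at all times.

\begin{theorem}\label{t-ell}
Consider a negative elliptic rotopulsator in $\mathbb H^3$, or a positive elliptic rotopulsator with $b_1=\dots=b_N$, which moves in a great sphere $\mathbb S^2$. If its moment of inertia is constant, then both of the following hold:

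{\rm(i)} the masses are algebraically dependent over $\mathbb Q$;

{\rm(ii)} there are two disjoint pairs of bodies, each aligned and not symmetric, such that $r_i$ is nonconstant for all four bodies.

In particular, the moment of inertia is nonconstant for all masses if $N\le3$, or if every aligned pair is symmetric.
\end{theorem}

The proof occupies Subsections \ref{ss-red} to \ref{ss-al}. A nonconstant $r_i$ must have a pole in the complexified motion. Because the masses are positive, the system can approach this pole only slowly. The large centrifugal force must then be balanced by complex near-collisions, and we show that this is impossible if (i) or (ii) fails.

\subsection{Reduction}\label{ss-red}

Assume that $I$ is constant. By Theorem \ref{t-hyp}, the $b_i$ are equal in the hyperbolic case too. By Proposition \ref{p-eq}, $\dot\alpha=\omega$ is a nonzero constant, so the $s_i$ are analytic. In the spherical case we multiply $s_i$ and $d_{ij}$ by $\ii=\sqrt{-1}$. Both cases then take the form
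\begin{equation}\label{E}
m_i\ddot s_i=\omega^2m_ir_i\rho_i+\frac{\partial U}{\partial s_i},\qquad
\omega m_i\frac{d}{dt}(r_i^2)=\frac{\partial U}{\partial a_i},
\end{equation}
where, until the end of the proof, $r_i=\sinh s_i$, $\rho_i=\cosh s_i$,
$$
U_{ij}=g\,m_im_j\coth d_{ij},\qquad\cosh d_{ij}=\rho_i\rho_j-r_ir_j\cos(a_i-a_j),
$$
and $g=1$ or $g=-\ii$. We will use only system \eqref{E} and the fact that some $s_i$, say $s_1$, is not constant. System \eqref{E} implies that $I=\sum m_ir_i^2$ and $\frac12\sum m_i\dot s_i^2-U$ are constant.

Put $X_i=e^{s_i}$, $R_i=\tanh(s_i/2)$, $u_i=e^{\ii a_i}$, and, for a given pair, $u=u_i/u_j$ and $\tau=\tanh(d_{ij}/2)$. Then $r_i=2R_i/(1-R_i^2)$, $R_i\,\partial/\partial R_i=r_i\,\partial/\partial s_i$, and
\begin{equation}\label{tau}
U_{ij}=\frac{gm_im_j}{2}\Big(\tau+\frac1\tau\Big),\qquad
\tau^2=\frac{(R_i-uR_j)(R_i-u^{-1}R_j)}{(1-uR_iR_j)(1-u^{-1}R_iR_j)}.
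\end{equation}
Replacing $R_j$ by $1/R_j$ inverts $\tau^2$. This also covers a body at rest with $R_j=\infty$.

\subsection{Puiseux series}

Let $K$ be the field of meromorphic functions of time generated over $\mathbb C$ by the $X_i$ and the $\sinh d_{ij}$. The second equation in \eqref{E} shows that $\dot s_i\in K$, so $D=d/dt$ is a derivation of $K$. Choose a transcendence basis of $K$ over $\mathbb C$ consisting of $X_1$ and some further $X_l$, $l\in L$, where $L$ may be empty. Let $\Bbbk$ be an algebraic closure of $\mathbb C(X_l:l\in L)$ and put $\lambda=1/X_1$. The field $P$ of formal Puiseux series in $\lambda$ over $\Bbbk$ is algebraically closed, so we can embed $K$ in $P$.

For $f\in P$, put $|f|=2^{-e}$, where $e$ is the lowest exponent in $f$. This absolute value is ultrametric and equals $1$ on $\Bbbk\setminus\{0\}$. We write $f=O(f')$ for $|f|\le|f'|$ and $f=o(f')$ for $|f|<|f'|$.

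Let $\vartheta=\lambda\,d/d\lambda$, and extend any derivation of $\Bbbk$ to $P$ by letting it act on the coefficients. None of these operators increases absolute values. The formula
$$
D=\frac{D\lambda}{\lambda}\,\vartheta+\sum_{l\in L}(DX_l)\frac{\partial}{\partial X_l}
$$
holds on the transcendence basis, hence on $K$, and we use it to extend $D$ to $P$. Thus
\begin{equation}\label{mu}
|Df|\le\mu|f|,\qquad\text{where}\quad\mu=\max\big(|D\lambda/\lambda|,\ |DX_l|\ (l\in L)\big).
\end{equation}

For a pair with $|R_i|=|R_j|=1$, let $\ell_{ij}$ be the least absolute value of the four factors in \eqref{tau}. If $|R_i|=1\ne|R_j|$, put $\ell_{ij}=1$.

\begin{lemma}\label{l-pair}
If $|R_i|=1$, then
$$
|U_{ij}|\le\ell_{ij}^{-1},\qquad\Big|R_i\frac{\partial U_{ij}}{\partial R_i}\Big|\le\ell_{ij}^{-2},\qquad\Big|\frac{\partial U_{ij}}{\partial a_i}\Big|\le\ell_{ij}^{-3/2}.
$$
\end{lemma}

\begin{proof}
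We may assume $|R_j|\le1$. All four factors then have absolute value between $\ell_{ij}$ and $1$. So $\tau$, $1/\tau$, and the logarithmic derivatives of $\tau$ have absolute value at most $\ell_{ij}^{-1}$, which gives the first two bounds. If $u\ne\pm1$, at most one factor of the numerator and one of the denominator has absolute value below $1$, so $|\tau^{\pm1}|\le\ell_{ij}^{-1/2}$. If $u=\pm1$, then $\partial U_{ij}/\partial a_i=0$. The third bound follows.
\end{proof}

If $|R_j|=1$, let $\bar R_j\in\Bbbk$ be the constant term of $R_j$. If, moreover, $\bar R_j\in\mathbb C$, write
$$
R_j=\bar R_je^{\xi_j},\qquad|\xi_j|<1.
$$
We call a body \emph{distant} if $|r_j|>1$. This happens exactly when $|R_j|=1$ and $\bar R_j=\pm1$, and then $r_j^2=1/\sinh^2\xi_j$. The body $m_1$ is distant, with $\xi_1=-2\lambda+O(\lambda^3)$.

Given a distant body $m_k$, put $\delta=\xi_k$ and define its \emph{group} by
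$$
\G=\{j:\ \xi_j\text{ is defined and }\xi_j=\pm\delta+o(\delta)\}.
$$
If $i\in\G$ and a factor in \eqref{tau} has absolute value below $1$, then $\xi_j$ is defined and that absolute value is $|\xi_i-\xi_j|$ or $|\xi_i+\xi_j|$. Therefore
\begin{equation}\label{ext}
\ell_{ij}\ge|\delta|\qquad\text{for } i\in\G,\ j\notin\G.
\end{equation}
All the distant bodies of $\G$ have the same leading term in $r_j^2$. If $M_\G>0$ is their total mass, then
\begin{equation}\label{IG}
I_\G:=\sum_{j\in\G}m_jr_j^2=M_\G\,\delta^{-2}(1+v),\qquad|v|<1.
\end{equation}

\subsection{Estimates for the velocities}

\begin{lemma}\label{l-slow}
We have $\mu\le1$, and $D(r_k^2)=o(r_k^2)$ for every distant body $m_k$.
\end{lemma}

\begin{proof}
Add the second equations in \eqref{E} over the group $\G$ of $m_k$. The internal terms cancel, so $DI_\G=O(\delta^{-3/2})$ by \eqref{ext} and Lemma \ref{l-pair}. The logarithmic derivative of \eqref{IG} then gives
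\begin{equation}\label{slow}
|D\delta/\delta|\le\max\big(|\delta|^{1/2},\mu|v|\big)<\max(1,\mu).
\end{equation}
For $k=1$ this says that $|D\lambda/\lambda|<\max(1,\mu)$.

Now let $l\in L$, so that $R_l\in\Bbbk$ is transcendental over $\mathbb C$. Let $S$ be the set of all $j$ such that $|R_j|=1$ and one of $\bar R_j^{\pm1}$ equals $\gamma_jR_l$ for some $\gamma_j\in\mathbb C$. For $i\in S$ and $j\notin S$ we have $\ell_{ij}=1$. As before, $I_S=\sum_{j\in S}m_jr_j^2$ satisfies $DI_S=O(1)$. Moreover,
$$
I_S=\Phi(R_l)+v',\qquad|v'|<1,\qquad\Phi(R)=\sum_{j\in S}\frac{4m_j\gamma_j^2R^2}{(1-\gamma_j^2R^2)^2}.
$$
The terms with $\gamma_j=\pm1$, which include $j=l$, have leading part $m_j/(R-1)^2$ at $R=1$, and the others are regular there. So $\Phi$ is not constant, and $\Phi'(R_l)$ is a nonzero element of $\Bbbk$. Hence
$$
|DX_l|=|DR_l|\le\max(1,\mu|v'|).
$$

If $\mu>1$, every quantity in the definition \eqref{mu} of $\mu$ is therefore smaller than $\mu$, which is absurd. So $\mu\le1$, and \eqref{slow} gives $D\delta=o(\delta)$. Since $r_k^2=1/\sinh^2\delta$, the second assertion follows.
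\end{proof}

As $\dot s_i=DX_i/X_i$, Lemma \ref{l-slow} and the energy integral yield
\begin{equation}\label{bdd}
\dot s_i=O(1),\qquad\ddot s_i=O(1),\qquad U=O(1).
\end{equation}

\subsection{The balance of forces}

From now on, $\G$ and $\delta$ belong to a distant body for which $|r_k|$ is maximal. Thus $r_i=O(\delta^{-1})$ for all $i$. We call a pair $\{i,j\}\subset\G$ \emph{tight} if $\ell_{ij}<|\delta|$, and we let $W$ be the sum of the $U_{ij}$ over the tight pairs. By \eqref{ext}, every other pair that contains a body of $\G$ has $\ell_{ij}\ge|\delta|$.

\begin{lemma}\label{l-bal}
We have $W+\frac12\omega^2I_\G=O(\delta^{-1})$, and $\partial W/\partial\xi_i=O(\delta^{-3})$ for $i\in\G$.
\end{lemma}

\begin{proof}
Put $F=W+\frac12\omega^2I_\G$ and note that $\partial/\partial\xi_i=r_i\,\partial/\partial s_i$. For $i\in\G$, the first equation in \eqref{E}, Lemma \ref{l-pair}, and \eqref{bdd} give
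$$
\frac{\partial F}{\partial\xi_i}=m_ir_i\ddot s_i+O(\delta^{-2})=O(\delta^{-2}).
$$
Since $\partial I_\G/\partial\xi_i=2m_ir_i^2\rho_i=O(\delta^{-3})$, the second assertion follows. Also $\vartheta\xi_i=O(\delta)$, so the chain rule gives $\vartheta F=O(\delta^{-1})$. The operator $\vartheta$ kills only the constant term of a series, and hence $F=O(\delta^{-1})$.
\end{proof}

\subsection{Proof of (i)}

Suppose that the masses are algebraically independent over $\mathbb Q$. Then there is a derivation $\Delta$ of $\mathbb C$ with $\Delta m_i=m_i$ for $i\in\G$ and $\Delta m_i=0$ for $i\notin\G$. Extend it to $\Bbbk$, and then to $P$ through the coefficients. The function $U$ is algebraic over $\mathbb Q$ in the variables $X_i,u_i,m_i$, so the chain rule and \eqref{E} give
\begin{align*}
\Delta U+\frac{\omega^2}{2}\Delta I={}&\sum_im_i\ddot s_i\frac{\Delta X_i}{X_i}-\ii\,\omega\sum_im_iD(r_i^2)\frac{\Delta u_i}{u_i}\\
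&+\sum_{i\in\G}\sum_{j\ne i}U_{ij}+\frac{\omega^2}{2}I_\G.
\end{align*}
The left side and the first sum are $O(1)$, by \eqref{bdd} and because $I\in\mathbb C$. The second sum is $o(\delta^{-2})$ by Lemma \ref{l-slow}. The double sum is $2W+O(\delta^{-1})$ by Lemma \ref{l-pair}. Therefore
$$
2W+\tfrac12\omega^2I_\G=o(\delta^{-2}).
$$
Together with Lemma \ref{l-bal}, this gives $I_\G=o(\delta^{-2})$, in contradiction with \eqref{IG}. So (i) holds.

\subsection{Proof of (ii)}\label{ss-al}

Near a tight pair that is not aligned, the force function is almost homogeneous of degree $-1/2$. We apply Euler's identity to it, one scale at a time.

\begin{lemma}\label{l-vir}
If no tight pair is aligned, then $W=o(\delta^{-2})$.
\end{lemma}

\begin{proof}
For $i\in\G$, put $\zeta_i=\pm\xi_i$, with the sign chosen so that $\zeta_i=\delta+o(\delta)$, and let $\partial_i=\partial/\partial\zeta_i$.

Consider a tight pair and put $\varepsilon=|\zeta_i-\zeta_j|<|\delta|$. Since $u\ne\pm1$, the numerator in \eqref{tau} has at most one factor of absolute value below $1$, which is $\xi_i-\xi_j$ times an invertible power series. The same is true of the denominator, with $\xi_i+\xi_j$. By tightness, $\zeta_i-\zeta_j$ does occur, so $\varepsilon>0$. Thus one of $\tau^{\pm1}$, call it $\eta$, satisfies
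$$
\eta^2=\frac{(\zeta_i+\zeta_j)^n}{\zeta_i-\zeta_j}\,H(\zeta_i,\zeta_j),\qquad n\in\{0,1\},
$$
where $H$ is a power series over $\mathbb C$ with nonzero constant term. Hence $1<|\eta|\le\varepsilon^{-1/2}$ and
$$
\frac{\partial_i\eta}{\eta}=-\frac{1}{2(\zeta_i-\zeta_j)}+O(\delta^{-1}),\qquad
\frac{\partial_j\eta}{\eta}=\frac{1}{2(\zeta_i-\zeta_j)}+O(\delta^{-1}).
$$
Since $U_{ij}=\frac12gm_im_j(\eta+1/\eta)$, we obtain
\begin{equation}\label{v1}
|\partial_iU_{ij}|\le\varepsilon^{-3/2}.
\end{equation}
For any $\zeta$ with $|\zeta_i-\zeta|\le\varepsilon$, we also obtain
\begin{equation}\label{v2}
\tfrac12U_{ij}+(\zeta_i-\zeta)\partial_iU_{ij}+(\zeta_j-\zeta)\partial_jU_{ij}=O(\delta^{-1/2}),
\end{equation}
because the left side has absolute value at most $\max(|\eta|^{-1},\varepsilon|\eta/\delta|)$.

A \emph{ball} is a set $S=\{j\in\G:|\zeta_j-\zeta_i|\le c\}$ with $i\in\G$ and $c\ge0$. Its diameter $\varepsilon_S$ is less than $|\delta|$. Let $W_S$ be the sum of the $U_{ij}$ over the tight pairs in $S$. For $k\in S$, put
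$$
V(S,k)=\tfrac12W_S+\sum_{i\in S}(\zeta_i-\zeta_k)\partial_iW_S.
$$
We prove by induction on the size of $S$ that $V(S,k)=o(\delta^{-2})$.

If $\varepsilon_S=0$, then $S$ contains no tight pair and $V(S,k)=0$. Otherwise, the relation $|\zeta_i-\zeta_j|<\varepsilon_S$ splits $S$ into smaller balls $S'$, at mutual distance $\varepsilon_S$. Choose $k'\in S'$ in each of them and put $\Gamma_{S'}=\sum_{i\in S'}\partial_iW_{S'}$. Applying \eqref{v2} to the tight pairs that join different balls $S'$, we get
\begin{equation}\label{v3}
V(S,k)=\sum_{S'}\big[V(S',k')+(\zeta_{k'}-\zeta_k)\Gamma_{S'}\big]+O(\delta^{-1/2}).
\end{equation}

It remains to estimate $\Gamma_{S'}$. Every body of $\G\setminus S'$ is at distance at least $\varepsilon_S$ from $S'$. So Lemma \ref{l-bal} and \eqref{v1} give
$$
|\partial_iW_{S'}|\le f:=\max\big(|\delta|^{-3},\varepsilon_S^{-3/2}\big),\qquad i\in S'.
$$
By the induction hypothesis and the definition of $V(S',k')$, it follows that $|W_{S'}|\le\max(|\delta|^{-2},\varepsilon_Sf)$. On the other hand,
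$$
\vartheta W_{S'}=\Gamma_{S'}\,\vartheta\zeta_{k'}+\sum_{i\in S'}\partial_iW_{S'}\;\vartheta(\zeta_i-\zeta_{k'}),
$$
and $|\vartheta\zeta_{k'}|=|\delta|$ because $\zeta_{k'}$ has no constant term. Hence $|\delta\,\Gamma_{S'}|\le\max(|\delta|^{-2},\varepsilon_Sf)$, and
$$
|(\zeta_{k'}-\zeta_k)\Gamma_{S'}|\le\max\big(\varepsilon_S|\delta|^{-3},\ \varepsilon_S^2|\delta|^{-4},\ \varepsilon_S^{1/2}|\delta|^{-1}\big)<|\delta|^{-2}.
$$
By \eqref{v3}, the induction is complete.

Finally, take $S=\G$. Each term $(\zeta_i-\zeta_k)\partial_iW$ is $o(\delta^{-2})$ by Lemma \ref{l-bal}, and therefore so is $W$.
\end{proof}

By Lemma \ref{l-bal} and \eqref{IG}, $|W|=|\delta|^{-2}$. So $\G$ contains a tight aligned pair. Both of its bodies have nonconstant $r_i$, since $\xi_i\ne0$. The pair is not symmetric, for otherwise $R_j=-uR_i$, the factors in \eqref{tau} would be $2R_i$ and $1+R_i^2$, and we would have $\ell_{ij}\ge|\delta|$.

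Since $I$ is constant while $|I_\G|=|\delta|^{-2}$, some body outside $\G$ also has $|r_j|=|\delta|^{-1}$. Its group is disjoint from $\G$, and the same argument produces a second pair there. This proves (ii), and with it Theorem \ref{t-ell}.\qed

\subsection{Generic masses}

We can now state Saari's conjecture for all the rotopulsators of $\mathbb H^3$ at once.

\begin{corollary}\label{c-main}
For every $N$ there is a nonzero polynomial $Q_N$ with integer coefficients that has the following property. If $Q_N(m_1,\dots,m_N)\ne0$, then the moment of inertia of every rotopulsator in $\mathbb H^3$ is nonconstant on every time interval. The same holds for the spherical rotopulsators of Theorem \ref{t-ell}.
\end{corollary}

\begin{proof}
By Theorem \ref{t-hyp}, only the elliptic case remains. Let $\mathcal M$ be the set of positive masses for which system \eqref{E}, in either of its two real forms, has a nonconstant solution for some $\omega\ne0$ and some phases.

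The first equations of \eqref{E} define a polynomial vector field in the real variables $\sn s_i$, $\csn s_i$, $\dot s_i$, $1/\sn d_{ij}$, with parameters $m_i,\omega,\cos a_i,\sin a_i$. The second equations are polynomial conditions in the same variables. They hold along an orbit exactly when all their derivatives along the field vanish at the initial point, and by Hilbert's basis theorem finitely many derivatives suffice. The orbit is nonconstant exactly when some $\dot s_i$ or $\ddot s_i$ is initially nonzero. By the Tarski--Seidenberg theorem, $\mathcal M$ is therefore semialgebraic over $\mathbb Q$.

The proof of (i) shows that $\mathcal M$ contains no point with algebraically independent coordinates, so its interior is empty. Hence it lies in the zero set of the product of the nonzero polynomials that define it.
\end{proof}

\section{A counterexample in $\mathbb S^3$}\label{s-ex}

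Definition 1 of \cite{DK} asks of a positive elliptic rotopulsator that $\theta_i=\alpha(t)+a_i$, with $\alpha$ nonconstant, and that some distance vary. It places no condition on the angles $\phi_i$. With that definition, Theorem 1 of \cite{DK} is false, and so is Saari's conjecture for such orbits. The example below combines Stoica's observation about the equator, \cite{Stoica}, with the stability of odd regular polygons on a great circle, due to Yu and Zhu, \cite{YZ}. We verify directly the case we need.

\begin{proposition}\label{p-ex}
Twelve equal masses in $\mathbb S^3$ admit a solution, defined for all time, that is a positive elliptic rotopulsator in the sense of \cite[Definition 1]{DK} and for which every $r_i$ is constant. It has $c_{wx}\ne0$ and no other nonzero component of the angular momentum. It lies in no great sphere, and all its bodies stay on a single nondegenerate Clifford torus of a rotated foliation.
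\end{proposition}

\begin{proof}
Take unit masses and write $\q=(Z,Y)=(w+\ii x,\,y+\ii z)$. Place three bodies at $(e^{\ii(t+2\pi k/3)},0)$ and nine at $(0,e^{\ii(\psi_l(t)+2\pi k/3)})$, where $k=0,1,2$ and $l=1,2,3$. For bodies on different circles, $p_{ij}=0$. The force that one circle exerts on a body of the other is thus the sum of its position vectors, which is zero. The first three bodies move uniformly along a geodesic and their mutual forces cancel, so they satisfy \eqref{eom}.

The other nine form an independent system on a great circle, and its flow preserves the threefold symmetry. Let
$$
\gamma_1=\psi_2-\psi_1,\qquad\gamma_2=\psi_3-\psi_2,\qquad\gamma_3=\psi_1+2\pi/3-\psi_3.
$$
For $0<\gamma_l<\pi/3$, the force function of this system is, up to an additive constant, $3\sum_lf(\gamma_l)$, where
$$
f(\gamma)=\cot\gamma+\cot(\gamma+2\pi/3)-\cot(\gamma+\pi/3).
$$
At $\gamma=2\pi/9$,
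$$
\tfrac12f''=\frac{\cos40^\circ}{\sin^340^\circ}-\frac{\cos20^\circ}{\sin^320^\circ}+\frac{\cos80^\circ}{\sin^380^\circ}<3-20+1<0.
$$
Since $\gamma_1+\gamma_2+\gamma_3=2\pi/3$, the regular nonagon is a nondegenerate local minimum of the potential energy, modulo rotations. Release the nine bodies from rest at a nearby configuration that is not a regular nonagon. By conservation of energy, the $\gamma_l$ stay close to $2\pi/9$ for all time, and they are not all constant.

We have $r_i\in\{0,1\}$ and $c_{wx}=3$, while the other components of the angular momentum vanish. The positions span $\mathbb R^4$. Both circles lie on the torus $|Z+Y|=|Z-Y|$, which the isometry $(Z,Y)\mapsto(Z+Y,Z-Y)/\sqrt2$ maps onto the leaf $r^2=1/2$.
\end{proof}

\section{Final remarks}\label{s-fin}

The statement one would like is that no rotopulsator, in the sense of Definition \ref{d-rot}, has constant moment of inertia, whatever the masses. Our results fall short of it in two places.

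The first is the elliptic case in which (i) and (ii) of Theorem \ref{t-ell} both hold. At a collision of two aligned bodies the force function has degree $-1$ instead of $-1/2$. When terms of both degrees are present, Euler's identity no longer controls their sum, and Lemma \ref{l-vir} does not apply.

The second concerns rotopulsators that use all three dimensions of $\mathbb S^3$, for which we have proved only Theorem \ref{t-two}. There the complex collisions need not force the distant bodies of a group to share a leading term, so we lose the positivity in \eqref{IG}.

We also make no claim about foliations that are not adapted to the rotation. It would be interesting to know whether, with no assumption on the phases, every solution in $\mathbb H^3$ whose bodies stay on leaves, and not all on the axis, is a relative equilibrium. Proposition \ref{p-ex} shows that the corresponding statement is false in $\mathbb S^3$.

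\end{document}
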